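# A short proof of the classification of polar foliations on quaternionic projective spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We reprove the classification of irreducible polar foliations on $\mathbb HP^n$, including the number of congruence classes and their homogeneity. It is due to Domínguez-Vázquez and Gorodski, and to Domínguez-Vázquez and Kollross for the last case on $\mathbb HP^7$. Like theirs, our proof starts from the classification on spheres. It does not use the classification on $\mathbb CP^n$, an inspection of isotropy representations, or any classification of subgroups.

## 1. Introduction

A singular Riemannian foliation is *polar* if every point lies on a *section*, a complete immersed submanifold that meets all leaves and always orthogonally. It is *homogeneous* if its leaves are the orbits of a connected group of isometries. A foliation of $\mathbb HP^n$ is *irreducible* if no subspace $\mathbb HP^k$, $0\le k<n$, is a union of leaves. On a sphere, the same is required of proper great subspheres.

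For a polar foliation $\mathcal F$ of $S^{4n+3}$, $n\ge1$, let $N(\mathcal F)$ be the number of congruence classes of polar foliations of $\mathbb HP^n$ whose pull-back under the Hopf map is congruent to $\mathcal F$. Two families of foliations of spheres are relevant.

The first consists of the orbit foliations $\mathcal F_{G/K}$ of isotropy representations of symmetric spaces, restricted to the unit sphere. The codimension of $\mathcal F_{G/K}$ is $\operatorname{rank}(G/K)-1$.

**Theorem A.** *Let $G/K$ be an irreducible symmetric space of compact type, of rank at least two and dimension $4n+4$.*

1. *The number $N(\mathcal F_{G/K})$ is given by Table 1. It is zero if $G/K$ is not listed.*
2. *Exactly one of these foliations of $\mathbb HP^n$ is homogeneous if $G/K$ is quaternionic-Kähler, and none is otherwise.*

*Every irreducible polar foliation of codimension at least two on $\mathbb HP^n$ arises in this way.*

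| $G/K$ | $n+1$ | $N$ | types |
|---|---|---|---|
| $SO_{4p+q}/SO_{4p}\times SO_q$, $p\ge1$, $q\ge2$ | $pq$ | 2 if $q\equiv0 \pmod 4$ and $q\ne4p$; else 1 | $p$, and $q/4$ if integral |
| $SU_{2p+q}/S(U_{2p}\times U_q)$, $p\ge1$, $q\ge2$ | $pq$ | 2 if $q$ is even and $q\ne2p$; else 1 | $p$, and $q/2$ if integral |
| $Sp_{p+q}/Sp_p\times Sp_q$, $p,q\ge2$ | $pq$ | 2 if $p\ne q$; else 1 | $p$, $q$ |
| $G_2/SO_4$ | 2 | 1 | 1 |
| $F_4/Sp_3\cdot SU_2$ | 7 | 1 | 1 |
| $E_6/SU_6\cdot SU_2$ | 10 | 1 | 1 |
| $E_6/Spin_{10}\cdot U_1$ | 8 | 1 | 2 |
| $E_7/Spin_{12}\cdot SU_2$ | 16 | 2 | 1, 2 |
| $E_8/E_7\cdot SU_2$ | 28 | 1 | 1 |
| $E_8/(Spin_{16}/\mathbb Z_2)$ | 32 | 1 | 2 |

*Table 1. The type, defined in §4.2, is an integer that distinguishes the $N$ foliations.*

The second family is due to Ferus, Karcher and Münzner [FKM]. Let $P_0,\dots,P_m$ be symmetric operators on $\mathbb R^{2l}$ with $P_iP_j+P_jP_i=2\delta_{ij}$, and let $\mathcal P$ be their span. Put $(m_+,m_-)=(m,l-m-1)$ and assume both are positive. The *FKM foliation* $\mathcal F_{\mathcal P}$ consists of the level sets on the unit sphere of
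$$f(x)=\sum_{i=0}^m\langle P_ix,x\rangle^2 .$$
Let $k$ be the number of irreducible summands of the Clifford module $\mathbb R^{2l}$. If $4\mid m$ there are two classes of irreducible modules, with multiplicities $k_+$ and $k_-$.

**Theorem B.** *Let $\mathcal F_{\mathcal P}$ be an FKM foliation of $S^{4n+3}$ with $2\le m_+\le m_-$ or $(m_+,m_-)=(8,7)$. Then $N(\mathcal F_{\mathcal P})=2$ in the following cases, and $N(\mathcal F_{\mathcal P})=1$ otherwise:*

- *$m\equiv0\pmod 8$ and $4$ divides both $k_+$ and $k_-$;*
- *$m\equiv1,7\pmod 8$ and $4$ divides $k$;*
- *$m\equiv2,6\pmod 8$ and $k$ is even;*
- *$m\equiv3,4,5\pmod 8$.*

*A polar foliation of codimension one on $\mathbb HP^n$ either consists of the tubes around a quaternionic projective subspace, or pulls back to such an $\mathcal F_{\mathcal P}$, or pulls back to $\mathcal F_{G/K}$ for a space of rank two in Table 1. If its pull-back is inhomogeneous, then so is the foliation.*

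**Corollary C.** *All polar foliations of codimension one on $\mathbb HP^n$ are homogeneous if and only if $n$ is even or $n=1$. All irreducible polar foliations on $\mathbb HP^n$ are homogeneous if and only if $n+1$ is prime.*

### Previous proofs

These statements are Theorems 1.1–1.4 of [DG], together with the case $(8,7)$ from [DK]. To my knowledge those papers contain the only proofs.

The proof in [DG] starts from the classification of complex structures preserving a foliation, obtained in [DV] from extended Vogan diagrams and their generalizations. It tests which of these extend to quaternionic structures, through fifteen types of symmetric spaces and five types of Clifford modules. Uniqueness comes from a theorem of Dynkin. Homogeneity is decided using the classification of orbit-equivalent subgroups in [EH]. For $(8,7)$, the paper [DK] determines the lattice of connected subgroups of $SO_{32}$ containing a diagonal $Spin_9$.

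### What is new

The contribution is the proof. Three arguments replace the steps above.

- A quaternionic structure in the isotropy algebra *determines* the symmetric space. So we classify subalgebras $\mathfrak{su}_2\subset\mathfrak g$ directly, and read off the symmetric spaces afterwards (§§4.1–4.2).
- One bracket of root vectors decides homogeneity (§4.3).
- The space $\mathcal P$ is recovered from an eigenspace of an operator defined by $\operatorname{Hess}f$. The quaternionic structures are then found by one computation valid for all $m$. The case $(8,7)$ takes one extra paragraph (§5).

The reduction in §2 follows [DG]. The subalgebras in §4 are known as short $SL_2$-structures, after Vinberg and Stasenko [St], and correspond to nilpotent orbits of height two; see Panyushev [Pa]. We derive the list we need by the highest-root method of Borel–de Siebenthal [BS]. Type 1 is Wolf's construction of the quaternionic-Kähler symmetric spaces [Wo]. No result of [DG], [DV] or [DK] is assumed.

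## 2. Reduction to linear algebra

Besides textbook facts on root systems, symmetric spaces, isoparametric submanifolds and Clifford modules, we use the following published results.

**(Q1)** [Ly, Prop. 9.1] For $n\ge2$, the pull-back to $S^{4n+3}$ of a polar foliation of $\mathbb HP^n$, other than the foliation by points, is polar.

**(Q2)** [Al, Te, Th, Da] Polar foliations of spheres are the isoparametric foliations, and their leaves are closed. An irreducible one of codimension at least two is congruent to some $\mathcal F_{G/K}$ with $G/K$ irreducible.

**(Q3)** [Ca, Mü, Ab, DN, CCJ, Im, Chi, FKM] Up to congruence, a polar foliation of codimension one on $S^{4n+3}$ is one of the following:

- the family of components of the tubes around a great subsphere;
- $\mathcal F_{G/K}$ with $G/K$ irreducible of rank two;
- an inhomogeneous FKM foliation with $3\le m_+\le m_-$ or $(m_+,m_-)=(8,7)$.

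Part IV of [Chi] is needed only for $n=7$.

**(Q4)** [Si] Let $H\subset SO(V)$ be compact, connected, irreducible and not transitive on the unit sphere. Then $H$ preserves every algebraic curvature tensor with values in its Lie algebra.

A *quaternionic structure* on a Euclidean space $V$ is a subalgebra $\mathfrak s\subset\mathfrak{so}(V)$ with a *standard basis* $I,J,L$, meaning that $I^2=J^2=-1$ and $L=IJ=-JI$. Any complex structure in $\mathfrak s$ can serve as $I$. The orbits of $\exp\mathfrak s$ on the unit sphere $S(V)$ are the fibres of a Hopf map $\pi_{\mathfrak s}\colon S(V)\to\mathbb HP^n$.

For a polar foliation $\mathcal F$ of $S(V)$, let $K(\mathcal F)$ be the identity component of the compact group of orthogonal maps preserving each leaf. Let $\mathfrak k(\mathcal F)$ be its Lie algebra. The leaves are unions of Hopf fibres exactly when $\mathfrak s\subset\mathfrak k(\mathcal F)$. We then call $(\mathcal F,\mathfrak s)$ a *pair*. Two pairs are *equivalent* if a linear isometry carries one to the other.

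For a pair, the sections of $\mathcal F$ are horizontal and project to sections, so $\pi_{\mathfrak s}(\mathcal F)$ is polar. A great subsphere that is a union of leaves spans an $\mathfrak s$-invariant subspace. Hence $\pi_{\mathfrak s}(\mathcal F)$ is irreducible if and only if $\mathcal F$ is. For $n\ge2$, the isometries of $\mathbb HP^n$ are precisely the maps induced by orthogonal maps normalizing $\mathfrak s$. With (Q1) this gives:

**(R)** *Congruence classes of irreducible polar foliations of $\mathbb HP^n$ correspond bijectively to equivalence classes of pairs $(\mathcal F,\mathfrak s)$ on $\mathbb R^{4n+4}$ with $\mathcal F$ irreducible.*

This also holds for $\mathbb HP^1=S^4$. In codimension at least two, a regular leaf has at most two curvature normals, and its normal space in $\mathbb R^5$ has dimension at least three. Some parallel unit normal field is therefore constant, and its value is a point leaf. So an irreducible foliation has codimension at most one, and its pull-back is automatically polar. Its leaves are level sets of a homogeneous polynomial [Mü], so the orientation-reversing antipodal map permutes them. Congruences may thus be taken to preserve orientation, and then they lift.

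Finally, every one-parameter group of isometries of $\mathbb HP^n$ lifts to one commuting with $\mathfrak s$. If it preserves each leaf, so does its lift. Hence:

**(H)** *Let $\mathfrak z$ be the centralizer of $\mathfrak s$ in $\mathfrak k(\mathcal F)$. If $\pi_{\mathfrak s}(\mathcal F)$ is homogeneous, then the leaf through each $v\in S(V)$ has tangent space $(\mathfrak s+\mathfrak z)v$. In particular, $\mathcal F$ is homogeneous.*

## 3. Two lemmas

**Lemma 1.** *Let $W$ be a Hermitian vector space over $\mathbb F=\mathbb R,\mathbb C$ or $\mathbb H$. It has an $\mathbb F$-linear quaternionic structure if and only if $4\mid\dim_{\mathbb R}W$. Any two such structures, with given standard bases, are conjugate by an $\mathbb F$-linear isometry.*

*Proof.* Such a structure makes $W$ a module over $\mathbb H\otimes_{\mathbb R}\mathbb F^{\mathrm{op}}$, which is $\mathbb H$, $M_2(\mathbb C)$ or $M_4(\mathbb R)$. Each of these algebras has exactly one simple module, namely $\mathbb H$, with $\mathbb H$ acting on the left and $\mathbb F$ on the right. This gives the existence criterion, and an $\mathbb F$-linear bijection $A$ intertwining any two structures. Both structures consist of skew operators, so the isometry $A(A^tA)^{-1/2}$ also intertwines them. ∎

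The next lemma is an elementary substitute for Dynkin's conjugacy theorem.

**Lemma 2.** *Let $K\subset SO(V)$ be compact, with Lie algebra $\mathfrak k$. Two quaternionic structures in $\mathfrak k$ that share a complex structure $I$ are conjugate under $K$.*

*Proof.* Take standard bases $I,J,IJ$ and $I,J',IJ'$. Conjugate $J'$ by the centralizer of $I$ in $K$ so as to minimize $\operatorname{tr}(JJ')$. Then $\operatorname{tr}(X[J',J])=0$ for all $X\in\mathfrak k$ commuting with $I$. Both $J$ and $J'$ anticommute with $I$, so we may take $X=[J',J]$. This gives $[J',J]=0$.

Now $E=\frac12(1+JJ')$ is an orthogonal projection commuting with $I,J,J'$. We have $J'=J$ on its kernel and $J'=-J$ on its image. Since $[J',IJ]=-2IJJ'$, the operator $IE$ lies in $\mathfrak k$. The element $\exp(\frac\pi2IE)\in K$ is the identity on $\ker E$ and equals $I$ on $\operatorname{im}E$. It therefore commutes with $I$ and conjugates $J'$ to $J$. ∎

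## 4. Symmetric spaces: proof of Theorem A

### 4.1. The quaternionic structure determines the symmetric space

Let $\mathfrak g=\mathfrak k\oplus V$ be the Cartan decomposition of an effective irreducible symmetric pair of compact type and rank at least two. Let $B$ be the Killing form of $\mathfrak g$, give $V$ the metric $-B$, and regard $\mathfrak k=[V,V]$ as a subalgebra of $\mathfrak{so}(V)$. For $X,Y\in\mathfrak k$ and $v,w\in V$,
$$B(X,Y)=B_{\mathfrak k}(X,Y)+\operatorname{tr}_V(XY),\qquad B(X,[v,w])=-\langle Xv,w\rangle .\tag{1}$$
These formulas recover the bracket of $\mathfrak g$ from $\mathfrak k\subset\mathfrak{so}(V)$. So an isometry $V\to V'$ carrying $\mathfrak k$ to $\mathfrak k'$ extends to an isomorphism $\mathfrak g\to\mathfrak g'$. (This is the argument of [DV, Thm. 3.1].)

We recall why $\mathfrak k(\mathcal F_{G/K})=\mathfrak k$. By (Q4), the group $K(\mathcal F_{G/K})$ preserves the curvature tensor of $G/K$, whose values span $\mathfrak k$. It therefore acts by automorphisms of $\mathfrak g$ preserving $\mathfrak k$ and $V$. All derivations of $\mathfrak g$ are inner, so its Lie algebra is $\mathfrak k$.

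Now consider any subalgebra $\mathfrak s\cong\mathfrak{su}_2$ of a compact semisimple Lie algebra $\mathfrak g$. Choose a basis $I,J,L$ with $[I,J]=2L$ and cyclically. The element $h=-iI\in\mathfrak g^{\mathbb C}$ has integer eigenvalues in every representation. Let $\mathfrak g(j)\subset\mathfrak g^{\mathbb C}$ be the $j$-eigenspace of $\operatorname{ad}h$. Call $\mathfrak s$ *short* if
$$\mathfrak g(j)=0\ \text{ for }|j|>2,\qquad\text{and}\qquad\mathfrak g(1)\ne0 .$$

If $\mathfrak s$ is short, the involution $\sigma=\exp(\pi\operatorname{ad}I)$ defines a symmetric pair $\mathfrak g=\mathfrak k\oplus V$ with
$$\mathfrak k^{\mathbb C}=\mathfrak g(-2)\oplus\mathfrak g(0)\oplus\mathfrak g(2),\qquad V^{\mathbb C}=\mathfrak g(-1)\oplus\mathfrak g(1).$$
As an $\mathfrak s$-module, $V^{\mathbb C}$ is a sum of copies of $\mathbb C^2$. So $\mathfrak s\subset\mathfrak k$ is a quaternionic structure on $V$. If $\mathfrak g$ is simple, the symmetric pair is effective and irreducible.

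Conversely, let $(\mathcal F_{G/K},\mathfrak s)$ be a pair, with $G/K$ irreducible of rank at least two. Then $h$ has eigenvalues $\pm1$ on $V^{\mathbb C}$, and hence eigenvalues in $\{0,\pm2\}$ on $\mathfrak k^{\mathbb C}=[V,V]^{\mathbb C}$. So $\mathfrak s$ is short and $\sigma$ is the involution of $G/K$. Being inner, $\sigma$ preserves every ideal of $\mathfrak g$. Irreducibility then forces $\mathfrak g$ to be simple. We have proved:

**Proposition 3.** *Equivalence classes of pairs $(\mathcal F_{G/K},\mathfrak s)$, with $G/K$ irreducible of rank at least two, correspond bijectively to isomorphism classes of $(\mathfrak g,\mathfrak s)$, where $\mathfrak g$ is compact simple, $\mathfrak s$ is short, and the symmetric space defined by $\sigma$ has rank at least two.*

### 4.2. The list

Let $\beta_1,\dots,\beta_r$ be mutually orthogonal long roots of a simple $\mathfrak g$. If there is only one root length, all roots count as long. No $\beta_i\pm\beta_j$ is a root, so the corresponding copies of $\mathfrak{su}_2$ commute. Their diagonal $\mathfrak s$ satisfies
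$$h=\beta_1^\vee+\dots+\beta_r^\vee,\qquad \mathfrak s^{\mathbb C}\subset\mathbb Ch+\sum_i(\mathfrak g_{\beta_i}+\mathfrak g_{-\beta_i}).\tag{2}$$
We say that $\mathfrak s$ has *type $r$*. Since $B(h,h)=rB(\beta_1^\vee,\beta_1^\vee)$, the type is invariant under automorphisms of $\mathfrak g$. The *degree* of a root $\alpha$ is $\alpha(h)$.

We show that each $(\mathfrak g,\mathfrak s)$ in Proposition 3 has a type, that $\mathfrak g$ and the type determine it, and that the possibilities are those of Table 1.

**Classical algebras.** Let $\mathfrak g$ be $\mathfrak{so}(W)$ with $\dim W\ge5$, or $\mathfrak{su}(W)$, or $\mathfrak{sp}(W)$. Here $W$ is a Hermitian space over $\mathbb F=\mathbb R,\mathbb C,\mathbb H$ respectively. If $U$ is the defining complex representation, then $\mathfrak g^{\mathbb C}$ is $\Lambda^2U$, $\mathfrak{sl}(U)$ or $S^2U$.

The eigenvalues $\lambda_1\ge\lambda_2\ge\cdots$ of $h$ on $U$ are integers, symmetric about zero. The largest eigenvalue on $\mathfrak g^{\mathbb C}$ is $\lambda_1+\lambda_2$ in the first case and $2\lambda_1$ in the other two. For short $\mathfrak s$ it equals $2$. The possibility $(\lambda_1,\lambda_2)=(2,0)$ gives $\mathfrak g(1)=0$, so $\lambda_1=1$.

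Thus $W=W_0\oplus W_1$, where $\mathfrak s$ is zero on $W_0$ and is an $\mathbb F$-linear quaternionic structure on $W_1$. Put
$$4r=\dim_{\mathbb R}W_1,\qquad t=\dim_{\mathbb F}W_0 .$$
By Lemma 1, each $r,t\ge1$ gives exactly one such subalgebra up to isometries of $W$, and this subalgebra is short. In the usual root coordinates it has the form (2), with
$$\beta_i=\varepsilon_{2i-1}-\varepsilon_{2i}\quad(\mathfrak{so},\ \mathfrak{su}),\qquad\beta_i=2\varepsilon_i\quad(\mathfrak{sp}).\tag{3}$$

The involution $\sigma$ is conjugation by the reflection in $W_0$. So the symmetric space is the Grassmannian of splittings $W_0\oplus W_1$. It has dimension $4rt$ and rank $\min(t,\dim_{\mathbb F}W_1)$.

For fixed $W$, the dimension of the Grassmannian determines the dimensions of the two summands up to order. Either summand can serve as $W_1$, provided its real dimension is divisible by $4$. This gives the first three rows of Table 1. The only overlap between the rows comes from $\mathfrak{so}_6\cong\mathfrak{su}_4$, where both give $N=1$.

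**Exceptional algebras.** The element $h$ determines $\mathfrak k$, $V$ and $I$. By Lemma 2, it determines a short $\mathfrak s$ up to conjugacy.

Number the simple roots $\alpha_i$ as in [Bo]. Let $\theta=\sum n_i\alpha_i$ be the highest root, and define $h_i$ by $\alpha_j(h_i)=\delta_{ij}$. After conjugation, the integers $\alpha_i(h)$ are nonnegative. Shortness says that they are not all even and that $\sum n_i\alpha_i(h)=\theta(h)=2$. Hence either $h=h_i$ with $n_i=2$, or $h=h_i+h_j$ with $i\ne j$ and $n_i=n_j=1$.

A root of degree $2$ is $\theta$ minus a sum of simple roots of degree $0$. So $-\theta$ and the simple roots of degree $0$ form a base for the roots of $\mathfrak k$, and $\mathfrak k$ can be read off the extended Dynkin diagram.

Also, $h$ lies in the coroot lattice, because every weight is integral on it. The plates of [Bo] now give the complete list of candidates, with $\mathfrak k$ in parentheses:

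| $\mathfrak g$ | $(n_i)$ | $h=\theta^\vee$ | other candidate in the coroot lattice | not in the lattice |
|---|---|---|---|---|
| $G_2$ | 3,2 | $h_2$ $(A_1A_1)$ | | |
| $F_4$ | 2,3,4,2 | $h_1$ $(C_3A_1)$ | $h_4$ $(B_4)$ | |
| $E_6$ | 1,2,2,3,2,1 | $h_2$ $(A_5A_1)$ | $h_1+h_6$ $(D_5\oplus\mathbb R)$ | $h_3,\ h_5$ |
| $E_7$ | 2,2,3,4,3,2,1 | $h_1$ $(D_6A_1)$ | $h_6$ $(D_6A_1)$ | $h_2$ |
| $E_8$ | 2,3,4,6,5,4,3,2 | $h_8$ $(E_7A_1)$ | $h_1$ $(D_8)$ | |

We discard $h_4$ for $F_4$, since $F_4/Spin_9$ has rank one. The other candidates in the lattice give spaces of rank at least two, and they all occur, as we now check.

If $\beta$ is long and $\alpha\ne\pm\beta$ is a root, then $|\alpha(\beta^\vee)|\le1$. So a subalgebra of type 1 or 2 has $\mathfrak g(j)=0$ for $|j|>2$. Type 1 realizes the column $h=\theta^\vee$.

For $E_6,E_7,E_8$, choose a subdiagram $A_4$, write its roots as $\varepsilon_i-\varepsilon_j$ with $1\le i,j\le5$, and take
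$$\beta_1=\varepsilon_1-\varepsilon_2,\qquad\beta_2=\varepsilon_3-\varepsilon_4.\tag{4}$$
The root $\varepsilon_1-\varepsilon_5$ has degree $1$, so this subalgebra of type 2 is short. It is not conjugate to the one of type 1, so it realizes the remaining candidate.

This gives the rest of Table 1. By (R) and Proposition 3, part 1 of Theorem A follows. The last sentence of the theorem follows from (R) and (Q2).

### 4.3. Homogeneity

**Proposition 4.** *The foliation $\pi_{\mathfrak s}(\mathcal F_{G/K})$ is homogeneous if and only if $\mathfrak s$ has type 1, and this holds if and only if $\mathfrak s$ is an ideal of $\mathfrak k$.*

*Proof.* In type 1, the spaces $\mathfrak g(\pm2)=\mathfrak g_{\pm\beta_1}$ lie in $\mathfrak s^{\mathbb C}$ and generate it. They are preserved by $\mathfrak g(0)$, so $\mathfrak s$ is an ideal of $\mathfrak k$. If $\mathfrak s$ is an ideal, then $K$ acts on $\mathbb HP^n$, and its orbits are the projected leaves.

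It remains to show that type $r\ge2$ is inhomogeneous. In the coordinates (3) or (4), take the roots
$$\begin{aligned}
\alpha&=\varepsilon_1-\varepsilon_{r+1},&\alpha'&=\varepsilon_2+\varepsilon_{r+1}&&\text{for }\mathfrak{sp},\\
\alpha&=\varepsilon_1-\varepsilon_{2r+1},&\alpha'&=\varepsilon_{2r+1}-\varepsilon_4&&\text{otherwise.}
\end{aligned}$$
In the classical cases these exist because $t\ge2$. Both have degree $1$. Their sum $\gamma$ is a root different from all $\beta_i$. Their difference is longer than any root.

Choose nonzero $x\in\mathfrak g_\alpha$ and $y\in\mathfrak g_{\alpha'}$, and put $v=x+\bar x$ and $w=y+\bar y$ in $V$. Since $[x,\bar y]=0$,
$$0\ne[v,w]=[x,y]+[\bar x,\bar y]\in\mathfrak g_\gamma+\mathfrak g_{-\gamma}.$$
This element is $B$-orthogonal to $\mathfrak s$ by (2), and to the centralizer $\mathfrak z$ because $\mathfrak z\subset\mathfrak g(0)$. It is not orthogonal to $\mathfrak k$, being a nonzero element of $\mathfrak k$. By (1), $w$ is orthogonal to $(\mathfrak s+\mathfrak z)v$ but not to $\mathfrak kv$. By (H), the projected foliation is inhomogeneous. ∎

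The space $G/K$ is quaternionic-Kähler exactly when some ideal of $\mathfrak k$ is a quaternionic structure on $V$. All long roots are conjugate, so each $\mathfrak g$ has only one class of type 1. This proves part 2 and completes the proof of Theorem A. ∎

## 5. Clifford systems: proof of Theorem B

Let $\mathcal F=\mathcal F_{\mathcal P}$ be as in Theorem B, on $V=\mathbb R^{2l}$ with $l=2n+2$. Give the symmetric operators the inner product $\operatorname{tr}(AB)/2l$. Then $PQ+QP=2\langle P,Q\rangle$ for $P,Q\in\mathcal P$, and $f$ does not depend on the orthonormal basis $P_i$.

By the table of Clifford algebras [LM, §I.4] and Schur's lemma, the algebra of operators commuting with $\mathcal P$ is
$$M_k(\mathbb F)\quad\text{if }4\nmid m,\qquad M_{k_+}(\mathbb F)\times M_{k_-}(\mathbb F)\quad\text{if }4\mid m.\tag{5}$$
Here $\mathbb F=\mathbb R$ for $m\equiv0,1,7$, $\mathbb F=\mathbb C$ for $m\equiv2,6$, and $\mathbb F=\mathbb H$ for $m\equiv3,4,5\pmod8$. Transposition of operators corresponds to conjugate transposition of matrices.

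The next lemma was proved by other methods in [FKM, 4.6] for $m_+\le m_-$, and in [DK] for the identity component in the case $(8,7)$.

**Lemma 5.** *An orthogonal map $g$ permutes the leaves of $\mathcal F$ if and only if $g\mathcal Pg^{-1}=\mathcal P$. It then preserves each leaf.*

*Proof.* If $g$ normalizes $\mathcal P$, it preserves $f$. Conversely, let $g$ permute the leaves. The two singular leaves have codimensions $m_\pm+1$. These differ, since $m_++m_-=l-1$ is odd. So $g$ preserves the singular leaf $M_+=\{f=0\}$. On the sphere $f=\sin^2(2\operatorname{dist}(\cdot,M_+))$ by [FKM, 4.2], so $g$ preserves $f$.

For a symmetric operator $A$, differentiation gives
$$\operatorname{tr}\bigl(A\operatorname{Hess}f(x)\bigr)=8\langle T(A)x,x\rangle,\qquad T(A)=\sum_{i=0}^m\Bigl(P_iAP_i+\tfrac12\operatorname{tr}(P_iA)P_i\Bigr).$$
Thus $f$ determines $T$, and conjugation by $g$ preserves the eigenspaces of $T$.

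On $\mathcal P$, the operator $T$ is the scalar $1-m+l=m_-+2$. On $\mathcal P^\perp$, it is the sum of the $m_++1$ isometries $A\mapsto P_iAP_i$ of $\mathcal P^\perp$, so it has norm at most $m_++1$. If $m_+\le m_-$, the $(m_-+2)$-eigenspace is therefore exactly $\mathcal P$, and we are done.

For $(8,7)$ we have $m_-+2=m_++1$. The eigenspace is then $\mathcal P\oplus\mathcal C$, where $\mathcal C$ consists of the elements of $\mathcal P^\perp$ commuting with all $P_i$. Here $k_++k_-=2$, so $\dim\mathcal C\le3$ by (5). The nine-dimensional subspaces $\mathcal P$ and $\mathcal P'=g\mathcal Pg^{-1}$ of $\mathcal P\oplus\mathcal C$ therefore share a unit vector $P$. Let $Q+C\in\mathcal P'$ be orthogonal to $P$, with $Q\in\mathcal P$ and $C\in\mathcal C$. Then $Q\perp P$ too, so both $Q+C$ and $Q$ anticommute with $P$. Thus $C$ both commutes and anticommutes with $P$, and $C=0$. Hence $\mathcal P'=\mathcal P$. ∎

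**Lemma 6.** *A complex structure $I\in\mathfrak k(\mathcal F)$ either commutes with $\mathcal P$ or equals $PQ$ for orthonormal $P,Q\in\mathcal P$.*

*Proof.* By Lemma 5, $\operatorname{ad}I$ restricts to a skew operator on $\mathcal P$. If it is nonzero, there are orthonormal $P,Q\in\mathcal P$ and $a>0$ with
$$[I,P]=-2aQ,\qquad[I,Q]=2aP.$$
The operator $aPQ$ satisfies the same relations, so $R=I-aPQ$ commutes with $P$ and $Q$. Both $I=R+aPQ$ and $PIP=R-aPQ$ have square $-1$. Subtracting the squares gives $4aRPQ=0$. So $R=0$, and then $a=1$. ∎

*Proof of Theorem B.* By Lemma 5, the property of commuting with $\mathcal P$ is invariant under equivalence. We count the quaternionic structures $\mathfrak s\subset\mathfrak k(\mathcal F)$ with and without this property.

*Structures not commuting with $\mathcal P$.* Since $m\ge2$, there is a three-plane $E\subset\mathcal P$. For an orthonormal basis $P,Q,R$ of $E$, the space
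$$\mathfrak s_E=\operatorname{span}(PQ,\,QR,\,PR)$$
is a quaternionic structure depending only on $E$. It normalizes $\mathcal P$, so it lies in $\mathfrak k(\mathcal F)$, and it does not commute with $\mathcal P$.

Conjugation by a unit element of $\mathcal P$ acts on $\mathcal P$ as minus the reflection along that element. Reflections generate $O(\mathcal P)$, so all the $\mathfrak s_E$ are equivalent. By Lemma 6, any $\mathfrak s$ not commuting with $\mathcal P$ shares a complex structure with some $\mathfrak s_E$. By Lemma 2 it is equivalent to $\mathfrak s_E$. So there is exactly one class of this kind.

*Structures commuting with $\mathcal P$.* All of these lie in $\mathfrak k(\mathcal F)$. Apply Lemma 1 to each factor of (5). Such a structure exists exactly when $4$ divides $k\dim_{\mathbb R}\mathbb F$, respectively both $k_\pm\dim_{\mathbb R}\mathbb F$. It is then unique up to an orthogonal map commuting with $\mathcal P$. These are the four cases listed in Theorem B. By (R), this proves the formula for $N$.

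Now let a polar foliation of codimension one on $\mathbb HP^n$ be given, and apply (Q3) to its pull-back. In the first case of (Q3), the great subsphere is a union of Hopf fibres. The foliation then consists of the tubes around some $\mathbb HP^j$, which are the orbits of $Sp_{j+1}\times Sp_{n-j}$. In the second case, $G/K$ is in Table 1 by Theorem A. The third case is among the FKM foliations just treated. The last assertion of Theorem B is part of (H). ∎

## 6. Proof of Corollary C

Consider an inhomogeneous polar foliation of $\mathbb HP^n$ that is irreducible or has codimension one. By (Q2), (Q3) and §§4–5, it comes from one of the following.

- *A classical algebra with $r,t\ge2$.* Then $n+1=rt$ is composite. In codimension one, $t=2$ or $\dim_{\mathbb F}W_1=2$, and the latter forces $r=2$. So in that case $n+1$ is even.
- *An exceptional algebra with $r=2$.* Then $n+1\in\{8,16,32\}$.
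- *An FKM foliation with $m\ge3$.* Then $4\mid l$ by [FKM, 3.5], and $l\ge m+2>4$. So $n+1=l/2$ is even and at least $4$.

Thus $n+1$ is always composite, and in codimension one $n$ is odd and at least $3$.

Conversely, let $n+1=rt$ with $r,t\ge2$. By Proposition 4, the subalgebra of type $r$ in $\mathfrak{so}_{4r+t}$ constructed in §4.2 gives an inhomogeneous irreducible polar foliation of $\mathbb HP^n$. If $n\ge3$ is odd we may take $t=2$, and the codimension is then one. ∎

## References

- [Ab] U. Abresch, *Isoparametric hypersurfaces with four or six distinct principal curvatures*, Math. Ann. 264 (1983).
- [Al] M. Alexandrino, *Singular Riemannian foliations with sections*, Illinois J. Math. 48 (2004).
- [Bo] N. Bourbaki, *Groupes et algèbres de Lie*, Chapitres IV–VI, Planches V–IX.
- [BS] A. Borel, J. de Siebenthal, *Les sous-groupes fermés de rang maximum des groupes de Lie clos*, Comment. Math. Helv. 23 (1949).
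- [Ca] É. Cartan, *Sur des familles remarquables d'hypersurfaces isoparamétriques dans les espaces sphériques*, Math. Z. 45 (1939).
- [CCJ] T. Cecil, Q.-S. Chi, G. Jensen, *Isoparametric hypersurfaces with four principal curvatures*, Ann. of Math. 166 (2007).
- [Chi] Q.-S. Chi, *Isoparametric hypersurfaces with four principal curvatures*, II, Nagoya Math. J. 204 (2011); III, J. Differential Geom. 94 (2013); IV, J. Differential Geom. 115 (2020).
- [Da] J. Dadok, *Polar coordinates induced by actions of compact Lie groups*, Trans. Amer. Math. Soc. 288 (1985).
- [DG] M. Domínguez-Vázquez, C. Gorodski, *Polar foliations on quaternionic projective spaces*, Tohoku Math. J. 70 (2018), 353–375; arXiv:1507.02720.
- [DK] M. Domínguez-Vázquez, A. Kollross, *On isoparametric foliations of complex and quaternionic projective spaces*, Math. Z. 311 (2025), article 68; arXiv:2409.06032.
- [DN] J. Dorfmeister, E. Neher, *Isoparametric hypersurfaces, case $g=6$, $m=1$*, Comm. Algebra 13 (1985).
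- [DV] M. Domínguez-Vázquez, *Isoparametric foliations on complex projective spaces*, Trans. Amer. Math. Soc. 368 (2016); arXiv:1204.3428.
- [EH] J.-H. Eschenburg, E. Heintze, *On the classification of polar representations*, Math. Z. 232 (1999).
- [FKM] D. Ferus, H. Karcher, H.-F. Münzner, *Cliffordalgebren und neue isoparametrische Hyperflächen*, Math. Z. 177 (1981), 479–502; English translation, arXiv:1112.2780.
- [Im] S. Immervoll, *On the classification of isoparametric hypersurfaces with four distinct principal curvatures in spheres*, Ann. of Math. 168 (2008).
- [LM] H. B. Lawson, M.-L. Michelsohn, *Spin Geometry*, Princeton University Press, 1989.
- [Ly] A. Lytchak, *Polar foliations of symmetric spaces*, Geom. Funct. Anal. 24 (2014), 1298–1315.
- [Mü] H.-F. Münzner, *Isoparametrische Hyperflächen in Sphären*, I, Math. Ann. 251 (1980); II, Math. Ann. 256 (1981).
- [Pa] D. Panyushev, *On spherical nilpotent orbits and beyond*, Ann. Inst. Fourier 49 (1999).
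- [Si] J. Simons, *On the transitivity of holonomy systems*, Ann. of Math. 76 (1962).
- [St] R. O. Stasenko, *Short $SL_2$-structures on simple Lie algebras*, arXiv:2206.13735.
- [Te] C.-L. Terng, *Isoparametric submanifolds and their Coxeter groups*, J. Differential Geom. 21 (1985).
- [Th] G. Thorbergsson, *Isoparametric foliations and their buildings*, Ann. of Math. 133 (1991).
- [Wo] J. A. Wolf, *Complex homogeneous contact manifolds and quaternionic symmetric spaces*, J. Math. Mech. 14 (1965).
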